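\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\title{A short proof of an upper bound for the multicolour Ramsey number of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    We give a short proof of the bound $R_k(C_{2\ell+1}) \le (4\ell-2)^k \cdot k^{k/\ell} + 1$ of Axenovich, Cames van Batenburg, Janzer, Michel, and Rundstr\"om. We delete vertices at random until only one is left, and a single estimate of a conditional probability takes the place of their weighted induction.
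\end{abstract}

\section{Introduction}

Given a graph $H$, write $R_k(H)$ for the least $n$ for which no colouring of the edges of $K_n$ with $k$ colours avoids a monochromatic $H$. The study of these \emph{multicolour Ramsey numbers} goes back to Schur~\cite{S16}, whose argument gives $R_k(C_3) = \cO(k!)$. For general odd cycles, the classical estimates
\[
    \ell \cdot 2^k + 1 \le R_k(C_{2\ell+1}) \le 2\ell \cdot (k+2)!
\]
are due to Bondy and Erd\H{o}s~\cite{BE73} and to Erd\H{o}s and Graham~\cite{EG75}. By a theorem of Jenssen and Skokan~\cite{JS21}, the first inequality is an equality once $\ell$ is large in terms of $k$. For fixed $\ell$, on the other hand, Steiner~\cite{St26} showed that the growth in $k$ is superexponential, extending a result of OpenAI for triangles.

Li~\cite{Li09} and Lin and Chen~\cite{LC19} lowered the upper bound to $c_\ell^k \cdot \sqrt{k!}$ for $\ell \ge 2$. Axenovich, Cames van Batenburg, Janzer, Michel, and Rundstr\"om~\cite{ACJMR26} then settled a conjecture of Fox with the following theorem, of which we give a simpler proof.

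\begin{theorem}[\cite{ACJMR26}]\label{thm:main}
    All $k, \ell \in \bN$ satisfy
    \[
        R_k(C_{2\ell+1}) \le (4\ell-2)^k \cdot k^{k/\ell} + 1.
    \]
\end{theorem}

The proof in~\cite{ACJMR26} weights each vertex according to the number of colours incident to it and bounds the total weight by induction. The induction step finds a heavy colour at some vertex, then a radius at which the ball in that colour grows slowly in weight, and then a heavy independent set in that ball. It deletes vertices so as to isolate this set in that colour, and checks that the total weight has not dropped. With more refined weights, Miyazaki, Mulrenin, Pohoata, and Zheng~\cite{MMPZ26} replaced $k^{k/\ell}$ by $k!^{1/\ell}$, and Huang, Yang, and Chen~\cite{HYC26} saved a further factor of $2^{k-o(k)}$ for fixed $\ell \ge 2$. Every earlier proof known to us follows this scheme.

Our proof needs no vertex weights and none of these three searches. We keep from~\cite{ACJMR26} the idea of isolating an independent subset of a monochromatic ball, but we draw this set at random, with a probability that depends only on the radius of the ball. Repeating this leaves exactly one vertex, and a one-line calculation shows that every vertex has probability at least $(4\ell-2)^{-k} \cdot k^{-k/\ell}$ of being that vertex. Counting survivors in this way is borrowed from the standard proof of Hansel's lemma~\cite{H64} on covering $K_n$ by bipartite graphs, and geometrically distributed radii were used by Linial and Saks~\cite{LS93} for low-diameter decompositions. A different choice of one parameter gives the bound of~\cite{MMPZ26} as well; we do not pursue the further saving of~\cite{HYC26}.

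One can also ask for a short monochromatic odd cycle without prescribing its length. This problem was raised in~\cite{EG75} and studied by Gir\~ao and Hunter~\cite{GH24} and by Janzer and Yip~\cite{JY25}. The second result of~\cite{ACJMR26} concerns this setting, and our argument covers it too.

\begin{theorem}[\cite{ACJMR26}]\label{thm:short}
    Let $k \ge 2$, $b > 2$, and $n > b^k$. If the edges of $K_n$ are coloured with $k$ colours, then some odd cycle of length at most $2\ceil{\log_{b/2} k} + 1$ is monochromatic.
\end{theorem}

\textbf{Notation.} Let $c$ be a colour in an edge-coloured graph. As in~\cite{ACJMR26}, the sets $N_c^i(v)$ and $N_c^{\le i}(v)$ consist of the vertices whose distance from $v$ in colour $c$ is exactly $i$ and at most $i$, respectively. We write $N_c(I)$ for the set of vertices joined to some vertex of $I$ by an edge of colour $c$, and we call $I$ \emph{$c$-independent} if it is disjoint from $N_c(I)$.

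\section{Random deletion in neighbourhoods of small chromatic number}

Both theorems are deduced in Section~\ref{sec:consequences} from the next lemma. Its statement is that of \cite[Lemma~2.1]{ACJMR26} for ordinary edge-colourings, and our contribution is the proof.

\begin{lemma}\label{lem:key}
    Let $k, \ell, \chi \in \bN$. Suppose that the edges of $K_n$ are coloured with $k$ colours so that each set $N_c^{\le \ell}(v)$ is a union of at most $\chi$ sets that are $c$-independent. Then $n \le \chi^k \cdot k^{k/\ell}$.
\end{lemma}

\begin{proof}
    Let $q \coloneqq k^{1/\ell}$. While at least two vertices remain, perform the following step in the remaining graph, which inherits the hypothesis. Fix any vertex $v$. For each colour $c$ incident to $v$ and each $i \in [\ell]$, partition $N_c^{\le i}(v)$ into at most $\chi$ non-empty $c$-independent sets $I$. Pick one of the resulting triples $(c,i,I)$ at random, with probability proportional to $q^{-i}$, and delete $N_c(I)$.

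    Every vertex of $I$ is incident to colour $c$ before the step, stays in the graph, and is not incident to $c$ afterwards. In particular, each step deletes some but not all vertices, and so exactly one vertex survives the process. It is therefore enough to show that any given vertex $u$ survives with probability at least $(\chi q)^{-k}$.

    Say that a step \emph{tests} $u$ if $u \in I \cup N_c(I)$, and that $u$ \emph{passes} if $u \in I$. Then $u$ is tested at most once per colour, and it survives unless it fails a test. Consider a step at which $u$ is present, and condition on all earlier steps. Let $m_i$ count the colours $c$ incident to $v$ with $u \in N_c^{\le i}(v)$, and note that $m_1 \ge 1$ as the graph is complete. Among the triples with a given $i$, exactly $m_i$ have $u \in I$, and at most $\chi m_{i+1}$ test $u$, because $I \cup N_c(I) \subseteq N_c^{\le i+1}(v)$. Hence
    \begin{equation}\label{eq:pass}
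        \bP(u \text{ passes} \mid u \text{ is tested})
        \ge \frac{\sum_{i=1}^{\ell} q^{-i} m_i}{\chi \sum_{i=1}^{\ell} q^{-i} m_{i+1}}
        = \frac{1}{\chi q} \cdot \frac{\sum_{i=0}^{\ell-1} q^{-i} m_{i+1}}{\sum_{i=1}^{\ell} q^{-i} m_{i+1}}
        \ge \frac{1}{\chi q},
    \end{equation}
    since the last two sums differ only in the terms $m_1 \ge 1$ and $q^{-\ell} m_{\ell+1} = m_{\ell+1}/k \le 1$.

    This holds whatever happened earlier. So, given that $u$ fails none of its first $j-1$ tests, the probability that it takes a $j$-th test and fails it is at most $1 - 1/(\chi q)$. As there are at most $k$ tests, $u$ survives with probability at least $(\chi q)^{-k}$.
\end{proof}

To obtain the sharper bound $n \le \chi^k \cdot k!^{1/\ell}$ of~\cite{MMPZ26}, let $v$ in each step be a vertex incident to the fewest colours, say $d$, and use $q \coloneqq d^{1/\ell}$ in that step. Then \eqref{eq:pass} still holds because $m_{\ell+1} \le d$, and at the $j$-th test of $u$ we have $d \le k-j+1$ because $u$ has already lost $j-1$ colours.

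The proof also explains the weights of~\cite{ACJMR26}. It shows that a vertex incident to $d$ colours survives with probability at least $(\chi \cdot k^{1/\ell})^{-d}$, which is the weight given to such a vertex there.

\section{Consequences for odd cycles}\label{sec:consequences}

We now check the hypothesis of Lemma~\ref{lem:key} in the same way as~\cite{ACJMR26}. An edge of colour $c$ cannot join two distinct layers $N_c^i(v)$ whose indices have the same parity. So, if each of the layers with $i \le \ell$ splits into at most $t$ sets that are $c$-independent, then we may treat the odd and the even layers separately and apply the lemma with $\chi = 2t$.

\begin{proof}[Proof of Theorem~\ref{thm:short}]
    Put $\ell \coloneqq \ceil{\log_{b/2} k}$, so that $k^{1/\ell} \le b/2$. An edge of colour $c$ inside $N_c^i(v)$ gives a closed walk of length $2i+1$ in that colour, and hence an odd cycle of at most that length. If the conclusion failed, we could therefore take $t = 1$, and Lemma~\ref{lem:key} would give $n \le (2k^{1/\ell})^k \le b^k$.
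\end{proof}

For Theorem~\ref{thm:main} we need, like the earlier proofs, the following fact due to Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS78}: \emph{in a graph without $C_{2\ell+1}$, the set $L$ of vertices at distance exactly $i \in [\ell]$ from a vertex $v$ induces a $(2\ell-1)$-colourable subgraph.}

For completeness, we recall their argument. Take a breadth-first search tree rooted at $v$ and order $L$ lexicographically by the tree paths from $v$, so that the descendants in $L$ of any vertex form an interval. Colour each $u \in L$ by the number of vertices of a longest increasing path within $L$ that ends at $u$. This colouring is proper, so it suffices to rule out an increasing path $P$ with $2\ell$ vertices. The lowest common ancestor $z$ of the vertices of such a path lies $h$ levels above $L$ for some $h \in [\ell]$, and the subtrees at the children of $z$ cut $P$ into at least two intervals. Choose a subpath of $P$ with $2\ell+1-2h$ edges that contains an edge between two of these intervals. Its ends lie in different intervals, so the tree joins them by a path of length $2h$ through $z$ with no inner vertex in $L$. The two paths form a $C_{2\ell+1}$, a contradiction.

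\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Consider a $k$-edge-colouring of $K_n$ with no monochromatic $C_{2\ell+1}$. By the fact above we may take $t = 2\ell-1$, and Lemma~\ref{lem:key} gives $n \le (4\ell-2)^k \cdot k^{k/\ell}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACJMR26}
M.~Axenovich, W.~Cames van Batenburg, O.~Janzer, L.~Michel, and M.~Rundstr\"om.
An improved upper bound for the multicolour Ramsey number of odd cycles.
\emph{J. Combin. Theory Ser. B} 179 (2026), 293--298.

\bibitem{BE73}
J.~A.~Bondy and P.~Erd\H{o}s.
Ramsey numbers for cycles in graphs.
\emph{J. Combin. Theory Ser. B} 14 (1973), 46--54.

\bibitem{EFRS78}
P.~Erd\H{o}s, R.~J.~Faudree, C.~C.~Rousseau, and R.~H.~Schelp.
On cycle-complete graph Ramsey numbers.
\emph{J. Graph Theory} 2 (1978), 53--64.

\bibitem{EG75}
P.~Erd\H{o}s and R.~L.~Graham.
On partition theorems for finite graphs.
In \emph{Infinite and Finite Sets (Keszthely, 1973)}, Colloq. Math. Soc. J\'anos Bolyai 10 (1975), 515--527.

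\bibitem{GH24}
A.~Gir\~ao and Z.~Hunter.
Monochromatic odd cycles in edge-coloured complete graphs.
arXiv preprint (2024).

\bibitem{H64}
G.~Hansel.
Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables.
\emph{C. R. Acad. Sci. Paris} 258 (1964), 6037--6040.

\bibitem{HYC26}
T.~Huang, J.~Yang, and Y.~Chen.
New upper bound for the Ramsey number of odd cycles.
arXiv:2608.01921 (2026).

\bibitem{JY25}
O.~Janzer and F.~Yip.
Short monochromatic odd cycles.
arXiv preprint (2025).

\bibitem{JS21}
M.~Jenssen and J.~Skokan.
Exact Ramsey numbers of odd cycles via nonlinear optimisation.
\emph{Adv. Math.} 376 (2021), 107444.

\bibitem{Li09}
Y.~Li.
The multi-color Ramsey number of an odd cycle.
\emph{J. Graph Theory} 62 (2009), 324--328.

\bibitem{LC19}
Q.~Lin and W.~Chen.
New upper bound for multicolor Ramsey number of odd cycles.
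\emph{Discrete Math.} 342 (2019), 217--220.

\bibitem{LS93}
N.~Linial and M.~Saks.
Low diameter graph decompositions.
\emph{Combinatorica} 13 (1993), 441--454.

\bibitem{MMPZ26}
R.~Miyazaki, E.~Mulrenin, C.~Pohoata, and M.~Zheng.
Improved Ramsey bounds for generalized Schur equations.
arXiv:2605.15147 (2026).

\bibitem{S16}
I.~Schur.
\"Uber die Kongruenz $x^m + y^m \equiv z^m \pmod p$.
\emph{Jahresber. Deutsch. Math.-Verein.} 25 (1916), 114--117.

\bibitem{St26}
R.~Steiner.
Multicolor Ramsey numbers of odd cycles are superexponential.
arXiv:2608.02537 (2026).

\end{thebibliography}
\end{document}
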